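\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\nG}{\nabla_{\mathbb{G}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lh}{\underline{h}}
\newcommand{\uh}{\overline{h}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\PV}{P.V.}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tail}{Tail}
\numberwithin{equation}{section}

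\begin{document}

\title{Rigidity and regularity for non local phase transitions in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be any Carnot group, for instance the Heisenberg group, let $Q$ be its homogeneous dimension, and let $s\in(0,1/2)$. We prove that every solution of the Allen--Cahn type equation $(-\Delta_\G)^su=f(u)$ whose interface is sufficiently flat at infinity is one-dimensional. We also prove that non-local minimal surfaces in $\G$ satisfy a universal perimeter bound and are $C^\infty$ outside a closed set of dimension at most $Q-2$. These surfaces describe the level sets of minimizing solutions at large scales. The proof uses no monotonicity formula: the dimension reduction is carried out along the center of the group.
\end{abstract}

\maketitle

\section{Introduction}

We consider entire solutions of the non-local phase transition equation
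\begin{equation}\label{1-1}
(-\Delta_\G)^su=f(u)\quad\text{in }\G,
\end{equation}
where $\G$ is a Carnot group of rank at least two and homogeneous dimension $Q$ (see Section~2). The simplest non-commutative example is the Heisenberg group $\h$. Throughout, $s\in(0,1/2)$ and $f=-W'$, where $W\in C^3(\R)$ is positive in $(-1,1)$, $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)>0$. The model case is $f(u)=u-u^3$.

Two questions go back to De Giorgi \cite{DeGi}: when is a phase transition one-dimensional, and in what sense are its level sets minimal surfaces? For the Euclidean Laplacian, a central result is Savin's theorem \cite{Sa} that asymptotically flat minimizers are one-dimensional; see \cite{CFFFS,LLW,OAI} for the recent work on stable and monotone solutions. For $(-\Delta)^s$ in $\R^n$ with $s<1/2$, the analogue of Savin's theorem is due to Dipierro, Serra and Valdinoci \cite{DSV}. The limit interfaces are then the non-local minimal surfaces of Caffarelli, Roquejoffre and Savin \cite{CRS}, whose regularity theory was continued in \cite{BFV,CSV,DSTV}, among others.

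Much less is known in Carnot groups. For $s=1$, solutions with uniform limits in a horizontal direction are one-dimensional \cite{BiLa02,BiPr}, while monotonicity in the vertical direction of $\h$ is not enough \cite{BiLa03}. The Bernstein theorem fails in all higher Heisenberg groups \cite{GiVe}. Ferrari and Valdinoci \cite{FeVa} for $s=1$, and L\'opez and Sire \cite{LoSi} for $s\in(0,1)$, showed that the level sets of a stable solution in $\h$ have zero horizontal mean curvature, under a sign condition and a growth condition on a weighted energy. Non-local perimeters in Carnot groups were studied in \cite{FMPPS} and in \cite{CDPP}, where vertical half-spaces are shown to be minimizers. To our knowledge, neither a Savin type theorem for \eqref{1-1} nor any smoothness result for these minimizers was available in a non-commutative group. We prove both, in every Carnot group.

Let $K(p,q)$ be the kernel of $(-\Delta_\G)^s$, and let $\pi$ be the projection of $\G$ onto its horizontal layer $V_1$. For a unit vector $e\in V_1$ we put $\ell_e(p)=e\cdot\pi p$. The sets $\{\ell_e>c\}$ are the \emph{vertical half-spaces}. For $A,B,E\subset\G$ we write
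\[
I(A,B)=\int_A\int_BK(p,q)\di q\di p,\qquad u_E=\mathbf 1_E-\mathbf 1_{E^c}.
\]

\begin{definition}[Solutions and minimal sets]
\begin{enumerate}[(I)]
\item A \emph{solution} is a locally Lipschitz function $u:\G\to(-1,1)$ satisfying \eqref{1-1} pointwise. It is \emph{one-dimensional} if $u=g(\ell_e+c)$ for some $e$ and $c$, where $g$ is the increasing layer solution on $\R$ (see Subsection~2.2).
\item A solution is a \emph{minimizer} if, for each bounded $\Omega$, it minimizes
\[
\frac14\iint_{\G^2\setminus(\Omega^c)^2}|u(p)-u(q)|^2K(p,q)+\int_\Omega W(u)
\]
among functions with values in $[-1,1]$ that agree with it outside $\Omega$.
\item A set $E$ is \emph{minimal} in an open set $U$ if, for each $\Omega\Subset U$, the quantity $I(E\cap\Omega,E^c)+I(E\setminus\Omega,E^c\cap\Omega)$ is finite and cannot be lowered by changing $E$ in $\Omega$. It is \emph{entire} if $U=\G$.
\item A point of $\partial E\cap U$ is \emph{regular} if, near it, $E=\{F>0\}$ with $F\in C^\infty$ and non-zero horizontal gradient $\nG F$. The other points of $\partial E\cap U$ form the relatively closed set $\Sing E$.
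\end{enumerate}
\end{definition}

Sets are normalized so that every neighborhood of a point of $\partial E$ meets both $E$ and $E^c$ in positive measure. Note that $\Sing E$ contains all characteristic points.

Fix $\lambda\in(0,1)$ such that $f>0$ in $[\lambda,1)$ and $f<0$ in $(-1,-\lambda]$. Our rigidity result requires no stability, monotonicity or energy bound.

\begin{theorem}\label{thm1}
There is $\eta_0=\eta_0(\G,s,f,\lambda)>0$ with the following property. Let $u$ be a solution of \eqref{1-1}. Assume that, for some radii $R_j\to\infty$ and unit vectors $e_j\in V_1$,
\begin{equation}\label{1-2}
\pm u\geq\lambda\quad\text{in }B_{R_j}\cap\{\pm\ell_{e_j}\geq\eta_0R_j\}.
\end{equation}
Then $u$ is one-dimensional.
\end{theorem}

The second result concerns the limit interfaces. Balls, Hausdorff measures and the closed $\rho$-neighborhoods $N_\rho(\cdot)$ refer to a homogeneous distance. Thus a smooth hypersurface has dimension $Q-1$.

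\begin{theorem}\label{thm2}
Let $E$ be minimal in $B_1$. Then $\Sing E$ has Hausdorff dimension at most $Q-2$. More precisely, for all $c<2$ and $\rho\in(0,1/4)$,
\begin{equation}\label{1-3}
|N_\rho(\Sing E)\cap B_{1/2}|\leq C_c\,\rho^{c},\qquad |N_\rho(\partial E)\cap B_{1/2}|\leq C\rho,
\end{equation}
with constants independent of $E$. In particular, the horizontal perimeter of $E$ in $B_{1/2}$ is bounded in terms of $\G$ and $s$ only.
\end{theorem}

For minimizers, the two theorems answer the questions above as follows. Here $\delta_R$ denotes the group dilation.

\begin{theorem}\label{thm3}
Let $u$ be a minimizer. Every sequence $R_j\to\infty$ has a subsequence along which $u\circ\delta_{R_j}\to u_E$ in $L^1_{\rm loc}$, where $E$ is an entire minimal set and $0\in\partial E$. For $|t|<1$, the level sets $\{u\circ\delta_{R_j}=t\}$ converge locally in the Hausdorff sense to $\partial E$, which is smooth outside a set of dimension at most $Q-2$. Moreover, the following are equivalent:
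\begin{enumerate}[(a)]
\item $u$ is one-dimensional;
\item some level set $\{u=t\}$, $|t|<1$, is contained in a vertical half-space;
\item one of the limits $E$ is a vertical half-space.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $\h=\R^3$, with $(xy)_3=x_3+y_3+2(x_2y_1-x_1y_2)$ as in \cite{LoSi}.
\begin{enumerate}[(i)]
\item The set $\{x_3>2x_1x_2\}$ is an entire minimal set (Remark~\ref{rmk1}). Its singular set is a line, of dimension $Q-3$. We do not know whether $Q-2$ can be lowered to $Q-3$ in Theorem~\ref{thm2}.
\item We do not treat $s\geq1/2$, where one expects the interface to be governed by a local perimeter. Flatness does not imply regularity for the horizontal perimeter of $\h$. Indeed, the cones $\{x_3-2x_1x_2+cx_1|x_1|>0\}$ minimize it (see \cite{Ri}), and they tend to $\{x_1>0\}$ as $c\to\infty$.
\end{enumerate}
\end{remark}

Several Euclidean tools are missing here. We have no monotonicity formula, so blow-ups are not known to be cones. A translation multiplied by a cut-off is in general not Lipschitz for the group distance, which obstructs the perimeter estimate of \cite{CSV}. A horizontal left translation moves distant points arbitrarily far, which obstructs the sliding argument of \cite{DSV}.

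We keep the improvement of flatness scheme of \cite{CRS,Sa}. For Theorem~\ref{thm1} we apply it to the distance type function $g^{-1}\circ u$, which is familiar from the local theory (see \cite{Wa}). The improvement then holds however small the flatness is compared with the width of the transition layer, and no sliding is needed. Compactness comes from combining weak limits with the relaxed limits of \cite{BaPe}. For Theorem~\ref{thm2} we compare a minimal set with its translates, as in \cite{CSV}, but only in a central direction. We show that at most singular points the blow-ups are invariant in that direction. Federer's argument then moves the singular set to a quotient group, and finally to a Euclidean space.

Section~2 contains the setting, the basic properties of minimal sets and the linear theory. In Section~3 we improve flatness, first for solutions and then, to arbitrary order, for sets. The three theorems are proved in Section~4.

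\section{Preliminaries}

\subsection{Carnot groups}

We identify $\G$, through the exponential map, with its stratified Lie algebra $V_1\oplus\dots\oplus V_\kappa$. Then $p^{-1}=-p$, Lebesgue measure is a Haar measure, $\delta_r$ multiplies $V_i$ by $r^i$, and $Q=\sum i\dim V_i$. We fix a Euclidean norm $|\cdot|$ making the layers orthogonal. An orthonormal basis of $V_1$ gives left invariant fields $X_1,\dots,X_m$, and we set $\nG=(X_1,\dots,X_m)$ and $\Delta_\G=\sum X_i^2$.

By \cite{HeSi} there is a symmetric, subadditive, homogeneous norm $\|\cdot\|$ whose unit ball is a Euclidean ball. We use the distance $d(p,q)=\|p^{-1}q\|$, which is equivalent to the Carnot--Carath\'eodory distance. On bounded sets,
\begin{equation}\label{2-1}
C^{-1}|p-q|\leq d(p,q)\leq C|p-q|^{1/\kappa}.
\end{equation}
The spaces $C^k$ are the Euclidean ones. If $F\in C^2$, then
\begin{equation}\label{2-2}
F(pz)=F(p)+\nG F(p)\cdot\pi z+O(\|z\|^2).
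\end{equation}

The maps $\pi$ and $\ell_e$ are homomorphisms. When $e$ is fixed we write $\ell=\ell_e$, $\W=\ker\ell$ and $D_r=B_r\cap\W$. The Lebesgue measure $\sigma$ of the hyperplane $\W$ is a Haar measure of this subgroup, and $\sigma(B_r(p))\leq Cr^{Q-1}$ for all $p\in\G$.

Let $G:\R\to[-1,1]$ be non-decreasing, and let $b\in V_1$ with $|b|\geq c>0$. Integration along the lines parallel to $b$ gives
\begin{equation}\label{2-3}
\int_{B_r}\big[G(b\cdot\pi z+\tau)-G(b\cdot\pi z-\tau)\big]\di z\leq C\tau r^{Q-1},
\end{equation}
with $C$ independent of $G$.

\subsection{The fractional sub-Laplacian and the layer solution}

Let $H_t$ be the heat kernel of $\Delta_\G$, and put
\[
K(z)=\frac{s}{\Gamma(1-s)}\int_0^\infty H_t(z)\,\frac{\di t}{t^{1+s}},\qquad K(p,q)=K(p^{-1}q).
\]
Away from the origin, $K$ is smooth, positive, even and homogeneous of degree $-Q-2s$. Moreover (see \cite{FeFr,Fo}),
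\[
(-\Delta_\G)^su(p)=\int_\G(u(p)-u(q))K(p,q)\di q .
\]
Since $2s<1$, the integral converges absolutely for bounded locally Lipschitz $u$. Summing \eqref{2-3} over dyadic shells, we get
\begin{equation}\label{2-4}
\int_{B_r}\big[G(b\cdot\pi z+\tau\|z\|^2)-G(b\cdot\pi z-\tau\|z\|^2)\big]K(z)\di z\leq C\tau r^{1-2s}.
\end{equation}

A quotient map of Carnot groups which is the identity on $V_1$ pushes the heat kernel forward to the heat kernel. The same therefore holds for $K$. In particular, the integral of $K$ over the fiber $\pi^{-1}(x)$ is the kernel $c|x|^{-m-2s}$ of $(-\Delta)^s$ in $\R^m$. Its radial symmetry gives
\begin{equation}\label{2-5}
\int_\W b\cdot\pi(p^{-1}w)\,K(p,w)\di\sigma(w)=0\qquad\text{if }b\perp e\text{ and }p\notin\W.
\end{equation}

By \cite[Theorems~2.4 and~2.7]{CaSi}, the equation $(-\partial_t^2)^sg=f(g)$ on $\R$ has a solution with $g(0)=0$, $g(\pm\infty)=\pm1$ and
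\begin{equation}\label{2-6}
0<g'(t)\leq C(1+|t|)^{-1-2s}.
\end{equation}
Hence $|f(g(t))|\leq C|t|^{-2s}$. Each function $g(\ell_e+c)$ solves \eqref{1-1}.

\subsection{Minimal sets}

Expanding the energy as in \cite[Section~2]{CRS}, one sees that a set $E$ of locally finite energy is minimal in $U$ if and only if
\begin{equation}\label{2-7}
I(A,E^c)\leq I(A,E\setminus A)\quad\text{for all }A\subset E,\ A\Subset U,
\end{equation}
and the same holds with $E$ and $E^c$ exchanged. The next lemma is also proved as in \cite{CRS}.

\begin{lemma}\label{lemma1}
If $E$ is minimal in $B_r(p)$ and $p\in\partial E$, then $E$ and $E^c$ both have measure at least $cr^Q$ in $B_r(p)$. If $E_j$ is minimal in $B_{L_j}$ and $L_j\to\infty$, then a subsequence converges in $L^1_{\rm loc}$ to an entire minimal set, and the boundaries converge locally in the Hausdorff sense.
\end{lemma}

\begin{proof}
Every set $A$ satisfies $\int_{A^c}K(q,\cdot)\geq c|A|^{-2s/Q}$. For $A=E\cap B_t(p')\Subset B_r(p)$, \eqref{2-7} then gives
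\[
c|A|^{1-2s/Q}\leq I(A,A^c)\leq 2I(A,B_t(p')^c)\leq C\int_A(t-d(p',q))^{-2s}\di q.
\]
Put $\mu(\rho)=\rho^{-Q}|E\cap B_\rho(p')|$ and integrate over $t\in(\rho,2\rho)$. We find
\begin{equation}\label{2-8}
\mu(\rho)^{1-2s/Q}\leq C\mu(2\rho).
\end{equation}
If $r^{-Q}|E\cap B_r(p)|$ were small, iteration would show that $E$ has density zero at all $p'\in B_{r/2}(p)$. This contradicts $p\in\partial E$. The same applies to $E^c$.

The energy of $E_j$ in a ball $B$ is at most $I(B,B^c)<\infty$, which gives compactness in $L^1_{\rm loc}$. A competitor for the limit in $B$, extended by $E_j$ outside $B$, is a competitor for $E_j$. Its energy converges by dominated convergence, so the limit is minimal by Fatou's lemma. The density estimate gives the convergence of the boundaries.
\end{proof}

Principal values are limits of integrals over $B_r(p)^c$ as $r\to0$. We derive the Euler--Lagrange inequality by the foliation argument of \cite{Ca}.

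\begin{lemma}\label{lemma2}
Let $E$ be minimal near $p\in\partial E$. Suppose that $\{F>0\}\subset E$ near $p$, where $F$ is smooth, $F(p)=0$ and $\nG F(p)\neq0$. Then $\PV\int u_E\,K(p,\cdot)\leq0$.
\end{lemma}

\begin{proof}
Subtract $|q-p|^2$ from $F$ and fix a small ball $B$ centered at $p$. The sets $A=(B\cap\{F>-t\})\setminus E$ have positive measure and finite $I(A,A^c)$, and they shrink to $p$ as $t\downarrow0$. Put $S(q,q')=\sign(F(q')-F(q))$. By \eqref{2-2} and \eqref{2-4}, the principal value of $\int_{B_r(q)}S(q,\cdot)K(q,\cdot)$ exists uniformly for $q$ near $p$, and it is $O(r^{1-2s})$. In particular, the principal value in the statement exists in $(-\infty,\infty]$.

For $q\in A$ and $q'\in B\setminus A$ we have $S(q,q')\leq u_E(q')$. Also, $S$ is antisymmetric on $A\times A$. Hence, for small $r$ and $t$, minimality gives
\[
0\geq\int_A\int_{A^c}u_E(q')K(q,q')\geq\int_A\int_{B_r(q)^c}u_E(q')K(q,q')-Cr^{1-2s}|A|.
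\]
Divide by $|A|$, let $t\to0$, and then let $r\to0$.
\end{proof}

\begin{remark}\label{rmk1}
In $\h$ take $F=x_3-2x_1x_2$. Then $F(qz)-F(q)=z_3-2z_1z_2-4q_1z_2$ is odd under the automorphism $z\mapsto(z_1,-z_2,-z_3)$, which preserves $K$ and $\|\cdot\|$. So $\int_{B_r(q)^c}S(q,\cdot)K(q,\cdot)=0$ for all $q$ and $r$. Integrating over $q\in A$ and using antisymmetry, we obtain \eqref{2-7} for $\{F>0\}$ and for its complement. Thus $\{F>0\}$ is minimal. Its characteristic points form the $x_2$-axis.
\end{remark}

\subsection{Regularity theory for the linearized equation}

Fix $e$. Both of our problems linearize to the operator
\[
\Li h(p)=\PV\int_\W(h(w)-h(p))K(p,w)\di\sigma(w),\qquad p\in\W .
\]
It has order $1+2s$ and commutes with the left translations of $\W$. It is non-degenerate even when $V_1\cap\W$ does not generate $\W$, as happens in $\h$.

We call $p$ a \emph{lower contact point} of a function $\lh$ if $\lh-\psi$ has a local minimum at $p$ for some $\psi\in C^2$. We may then take $\psi$ to be a quadratic polynomial, and the minimum to be strict and equal to zero. Upper contact points are defined symmetrically.

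\begin{lemma}\label{lemma3}
For every $N\geq2$ there are $k$ and $C$ such that the following holds. Let $h$ be measurable on $\W$, and let $\lh\leq h\leq\uh$ a.e.\ in $D_2$, where $\lh$ and $-\uh$ are lower semicontinuous. Assume that
\[
\sup_{D_2}(|\lh|+|\uh|)+\int_\W\frac{|h|\di\sigma}{(1+\|w\|)^{Q+2s}}+\|\omega\|_{C^k(D_1)}\leq1.
\]
Assume also that, at the lower contact points $p\in D_1$ of $\lh$,
\begin{equation}\label{2-9}
\PV\int_\W(h(w)-\lh(p))K(p,w)\di\sigma(w)\leq\omega(p),
\end{equation}
and that the opposite inequality holds for $\uh$ at its upper contact points in $D_1$. Then, in $D_1$, $\lh=\uh$ is a $C^N$ representative of $h$ and $\Li h=\omega$. Moreover, $\|h\|_{C^N(D_{1/2})}\leq C$.
\end{lemma}

\begin{proof}
Multiply $\lh,h,\uh$ by a cut-off supported in $D_2$ and equal to one in $D_{3/2}$. This changes $\omega$ by a function bounded in $C^k(D_1)$.

\emph{Step 1: the weak equation.} For $r>0$, the function
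\[
\omega_r(p)=\omega(p)-\int_{\W\setminus B_r(p)}(h-\lh)K(p,\cdot)\di\sigma
\]
is continuous, and \eqref{2-9} gives $\Li\lh\leq\omega_r$ at lower contact points. Define
\[
h_\tau(p)=\min_{y\in\W}\big\{\lh(yp)+|y|^2/\tau\big\}=\min_{q\in\W}\big\{\lh(q)+|qp^{-1}|^2/\tau\big\}.
\]
These functions are locally semiconcave and increase to $\lh$ as $\tau\downarrow0$. Fix $0\leq\zeta\in C_c^\infty(D_1)$. At a.e.\ $p$ in its support, $h_\tau$ is twice differentiable. If $y$ is optimal for such a $p$, then $|y|\leq C\sqrt\tau$, the point $yp$ is a lower contact point of $\lh$, and
\[
\Li h_\tau(p)\leq\Li\lh(yp)\leq\omega_r(yp).
\]
Since $h_\tau(pw)+h_\tau(pw^{-1})-2h_\tau(p)\leq C_\tau\min\{1,\|w\|^2\}$, Fatou's lemma gives $\int h_\tau\Li\zeta\leq\int\zeta\Li h_\tau$. Letting $\tau\to0$, we obtain
\[
\int_\W\lh\,\Li\zeta+\int_\W(h-\lh)(w)\int_{\W\setminus B_r(w)}\zeta K(w,\cdot)\leq\int_\W\zeta\omega .
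\]
As $r\to0$, the inner integral tends to infinity wherever $\zeta(w)>0$. Hence $h=\lh$ a.e.\ in $D_1$. Outside $D_1$ the inner integral tends to $\Li\zeta(w)$, so $\int h\Li\zeta\leq\int\zeta\omega$. Arguing in the same way with $\uh$, we find that $h=\uh$ a.e.\ and $\Li h=\omega$ in the sense of distributions in $D_1$.

\emph{Step 2: smoothness.} After averaging left translates of $h$ against a mollifier, it suffices to prove a priori estimates for smooth $h$. Testing with $\zeta^2h$, we get
\begin{align*}
\iint|\zeta h(p)-\zeta h(q)|^2K&=\iint h(p)h(q)|\zeta(p)-\zeta(q)|^2K-2\int\zeta^2h\omega\\
&\leq C\big(\|h\|_{L^2}+\|\omega\|_{L^\infty}\big)^2.
\end{align*}
Fix $Y\in\W$ and put $\mathsf D_t\varphi(p)=\varphi((tY)p)-\varphi(p)$. By \eqref{2-1}, $d((tY)p,p)\leq Ct^{1/\kappa}$ on bounded sets. Comparing the values at these two points with the average over a ball of this radius, we deduce that
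\[
\|\mathsf D_t(\zeta h)\|_{L^2}\leq Ct^\beta\big(\|h\|_{L^2}+\|\omega\|_{L^\infty}\big),\qquad\beta=\tfrac1{2\kappa}.
\]
On compact subsets of the interior of $\{\zeta=1\}$, every derivative of $\Li((1-\zeta)h)$ is bounded by $C\|h\|_{L^2}$. So $t^{-\beta}\mathsf D_t(\zeta h)$ is bounded in $L^2$ and solves, in a slightly smaller ball, an equation of the same form with right hand side bounded in $C^{k-1}$.

After $j$ repetitions we have $\|\mathsf D_t^jh\|_{L^2_{\rm loc}}\leq Ct^{j\beta}$. Once $j\beta>1$, Marchaud's inequality along the flow lines bounds in $L^2_{\rm loc}$ the derivative of $h$ along the right invariant field generated by $Y$. After a cut-off, this derivative again solves an equation of the same form. By induction and the Sobolev embedding, $h$ is bounded in $C^N_{\rm loc}(D_1)$ if $k$ is large.

\emph{Step 3.} Take for $h$ its $C^N$ representative. Semicontinuity gives $\lh\leq h$ in $D_1$. Suppose that $\lh(p_0)<h(p_0)$. For large $\Lambda$, the function $\lh-h+\Lambda|\cdot-p_0|^2$ has a negative interior minimum, at a point $p$. This is a lower contact point with $\lh(p)<h(p)$, so the left hand side of \eqref{2-9} is $+\infty$. This is impossible. Thus $\lh=h$, and similarly $\uh=h$.
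\end{proof}

\section{Analytic and geometric improvement of flatness}

\subsection{Analytical estimates}

If $u$ solves \eqref{1-1}, then $u\circ\delta_{1/\ep}$ solves
\begin{equation}\label{3-1}
\ep^{2s}(-\Delta_\G)^su=f(u).
\end{equation}
For a solution of \eqref{3-1} we define $v$ by $u=g_\ep(v)$, where $g_\ep(t)=g(t/\ep)$. Subtracting \eqref{3-1} from the equation of the layer, we obtain for all $p\in\G$ and $b\in V_1$
\begin{equation}\label{3-2}
\int_\G\big[u(pz)-g_\ep(v(p)+b\cdot\pi z)\big]K(z)\di z=(|b|^{2s}-1)\,\ep^{-2s}f(u(p)).
\end{equation}
Note that $\ep^{-2s}|f(u(p))|\leq C|v(p)|^{-2s}$. We first convert flatness of the interface into flatness of $v$.

\begin{lemma}\label{lemma4}
Let $u_j$ solve \eqref{3-1} with $\ep=\ep_j\to0$. Suppose that, on each compact subset of $\{\pm\ell>0\}$, we have $\pm u_j\geq\lambda$ for large $j$. Then $v_j\to\ell$ locally uniformly in $\G$.
\end{lemma}

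\begin{proof}
Let $p_j\to p$ and let $r$ be small. Take a smooth $\xi:\G\to[0,1]$ which vanishes near $p$ and equals one outside $B_{r/2}(p)$.

Suppose that $\ell(p)>0$. The function $u_j+2\xi$ attains its global minimum in $B_r(p)$, and there $f(u_j)\leq C\ep_j^{2s}$. By the choice of $\lambda$, $u_j\to1$ uniformly near $p$. By symmetry, $u_j\to\sign\ell$ locally uniformly outside $\W$.

Put $y_j=W''(1)\ep_j^{-2s}(1-u_j)$ and $\Theta(p)=2\int_{\{\ell<0\}}K(p,\cdot)$. Thus $\Theta=c\,\ell^{-2s}$ where $\ell>0$, and $\Theta=+\infty$ elsewhere. We claim that
\begin{equation}\label{3-3}
y_j(p_j)\to\Theta(p).
\end{equation}

Suppose that $y_j(p_j)\leq A$ along a subsequence. Then $y_j+(A+1)\xi$ has a global minimum at some $q_j\in B_r(p)$, and $y_j(q_j)\leq A$. Moreover, $u_j(q_j)-u_j(q)\geq-C\ep_j^{2s}|\xi(q)-\xi(q_j)|$ for all $q$. The equation at $q_j$ and Fatou's lemma give $A\geq\inf_{B_r(p)}\Theta$. Letting $r\to0$, we get the lower bound in \eqref{3-3}.

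For the upper bound let $\ell(p)>0$, and put $m_j=\sup_{B_r(p)}(1-u_j)\to0$. The maximum of $1-u_j-m_j\xi$ in $B_r(p)$ is attained at some $q_j\in B_{r/2}(p)$, and $y_j(q_j)\geq y_j(p_j)$. The equation at $q_j$ gives
\[
(1+o(1))\,y_j(q_j)\leq Cm_j+\int_{B_r(p)^c}(1-u_j)K(q_j,\cdot)\leq\sup_{B_r(p)}\Theta+o(1).
\]
This proves \eqref{3-3}.

Now \eqref{3-3} applies also to $g_{\ep_j}(\ell)$. Comparing the two limits, we see that $v_j(p_j)\to\ell(p)$ if $\ell(p)>0$, and that $\limsup v_j(p_j)\leq0$ if $\ell(p)=0$. The same argument at the well $-1$ completes the proof.
\end{proof}

In the next statement, no relation between $\ep$ and $k$ is required.

\begin{theorem}\label{thm4}
There are $k_0$ and $\ep_0>0$ with the following property. Let $u$ solve \eqref{3-1} with $\ep\leq\ep_0$ and $u(0)=0$, and let $k\geq k_0$. Suppose that there are unit vectors $e_0,\dots,e_k$ such that
\begin{equation}\label{3-4}
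|v-\ell_{e_i}|\leq2^{i+(i-k)s}\quad\text{in }B_{2^i}
\end{equation}
for $0\leq i\leq k$. Then \eqref{3-4} holds also for $i=-1$, with some unit vector $e_{-1}$.
\end{theorem}

\begin{proof}
Take counterexamples $u_j$ with $k_j\to\infty$ and $\ep_j\to0$. Denote by $e^j$ their vectors $e_0$; we may assume that $e^j\to e$. Put $\ell_j=\ell_{e^j}$, $g_j=g_{\ep_j}$, $a_j=2^{-k_js}$ and $h_j=(v_j-\ell_j)/a_j$. By \eqref{3-4}, $|e_{i+1}-e_i|\leq Ca_j2^{is}$. Therefore
\[
|h_j(p)|\leq C(1+\|p\|)^{1+s}\quad\text{in }B_{2^{k_j}}.
\]

Consider the measures $\mu_j=(2a_j)^{-1}(u_j-g_j(\ell_j))\di q$. They satisfy $|\mu_j|(B_R)\leq CR^{Q+s}$ for all $R\geq1$. This follows from \eqref{2-3} if $R\leq2^{k_j}$, and from $a_j^{-1}\leq R^s$ otherwise. In particular, their integrals against $K$ are uniformly small at infinity. We pass to a subsequence along which $\mu_j$ converges weakly, and set
\[
\lh(p)=\liminf_{j\to\infty,\ q\to p}h_j(q),\qquad\uh(p)=\limsup_{j\to\infty,\ q\to p}h_j(q).
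\]

For a constant $\varphi$ we have
\begin{equation}\label{3-5}
(2a_j)^{-1}\big(g_j(\ell_j+a_j\varphi)-g_j(\ell_j)\big)\di q\rightharpoonup\varphi\,\sigma,
\end{equation}
because $g_j'/2$ is an approximate identity. Since $g_j$ is monotone, \eqref{3-5} extends to locally uniformly convergent sequences of continuous functions $\varphi$. For the same reason $\mu_j\rightharpoonup h\sigma$, where $\lh\leq h\leq\uh$ a.e.\ on $\W$.

\emph{Step 1: points outside $\W$.} Let $p\notin\W$ be a lower contact point of $\lh$. Along a subsequence, there are $p_j\to p$ such that $h_j(p_j)\to\lh(p)$ and $h_j\geq h_j(p_j)-Cd(p_j,\cdot)$ in a fixed small ball around $p$. By \eqref{3-2} with $b=e^j$,
\[
\int_\G\big[u_j-g_j(\ell_j+a_jh_j(p_j))\big]K(p_j,\cdot)=0.
\]
In the small ball the bracket is at least $-Ca_j\ep_j^{2s}d(p_j,\cdot)$, by \eqref{2-6}. Dividing by $2a_j$, we obtain in the limit $\int_\W(h-\lh(p))K(p,\cdot)\di\sigma\leq0$.

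Every point is a limit of lower contact points along which the values of $\lh$ converge to its value there. So this inequality holds for all $p\notin\W$. The opposite one holds for $\uh$. Since $\lh\leq\uh$, we conclude that
\begin{equation}\label{3-6}
\lh(p)=\uh(p),\qquad\int_\W(h-\lh(p))K(p,\cdot)\di\sigma=0\qquad\text{for }p\notin\W.
\end{equation}

\emph{Step 2: points of $\W$.} We prove \eqref{2-9} with $\omega=0$. Let $p\in\W$, and let $B$ be a closed ball centered at $p$. Let $\psi$ be a polynomial on $\W$ such that $\lh-\psi$ has in $B\cap\W$ the strict minimum $0$ at $p$. Extend it by $\psi(w\,(te))=\psi(w)$, so that $e\cdot\nG\psi=0$. It suffices to show that, for small $r$,
\begin{equation}\label{3-7}
\int_{\W\setminus B_r(p)}\big[h(w)-\psi(p)-\nG\psi(p)\cdot\pi(p^{-1}w)\big]K(p,w)\di\sigma(w)\leq Cr^{1-2s},
\end{equation}
since the linear term is odd and integrates to zero. Consider the minimum points of $\lh-\psi+\Lambda\ell^2$ in $B$. They tend to $p$ as $\Lambda\to\infty$.

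Suppose first that for each $\Lambda>0$ there is a minimum point $p_\Lambda\notin\W$. Then $\lh(p_\Lambda)\leq\psi(p_\Lambda)$. By \eqref{3-6} and \eqref{2-5},
\[
\int_\W\big[h(w)-\psi(p_\Lambda)-\nG\psi(p_\Lambda)\cdot\pi(p_\Lambda^{-1}w)\big]K(p_\Lambda,w)\di\sigma(w)\leq0.
\]
Near $p$ the bracket is at least $-Cd(p_\Lambda,w)^2$, so $B_r(p_\Lambda)$ contributes at least $-Cr^{1-2s}$. Letting $\Lambda\to\infty$ gives \eqref{3-7}.

Otherwise, there is $\Lambda$ for which $p$ is the only minimum point. For $|t|\leq1$ define
\[
F=\ell_j+a_j(\psi+t),\qquad V_{j,t}=\frac{F}{|\nG F|}-a_j\Lambda F^2.
\]
Since $e^j\to e$, we have $|\nG F|=1+o(a_j)$ in $C^2(B)$. Consequently, in $B$,
\[
\frac{V_{j,t}-\ell_j}{a_j}\to\psi+t-\Lambda\ell^2\ \text{ in }C^2,\qquad\big||\nG V_{j,t}|-1\big|\leq Ca_j|V_{j,t}|.
\]
Along a subsequence we can thus choose $t_j\to0$ such that $V_{j,t_j}\leq v_j$ in $B$, with equality at points $p_j\to p$.

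We use \eqref{3-2} at $p_j$ with $b=\nG V_{j,t_j}(p_j)$. Its right hand side is $O(a_j|v_j(p_j)|^{1-2s})=o(a_j)$. For small $z$ we have
\[
v_j(p_jz)\geq v_j(p_j)+b\cdot\pi z-Ca_j\|z\|^2.
\]
By \eqref{2-4}, the ball $B_r$ therefore contributes at least $-Ca_jr^{1-2s}$ to the left hand side. By \eqref{3-5}, the remaining integral, divided by $2a_j$, converges to the left hand side of \eqref{3-7}. This proves \eqref{3-7}. Upper contact points are treated symmetrically.

\emph{Step 3.} Apply Lemma~\ref{lemma3} to $R^{-1-s}h\circ\delta_R$ for $R\geq1$. It shows that $\lh=h=\uh$ on $\W$. It also bounds by $CR^{s-1}$, in $D_{R/2}$, the second derivatives of $h$ and its first derivatives along $V_2,\dots,V_\kappa$. Let $R\to\infty$ and recall that $h_j(0)=0$. We find $h=b\cdot\pi$ with $b\perp e$.

By \eqref{3-6} and \eqref{2-5}, $\lh=\uh=b\cdot\pi$ in all of $\G$. So $h_j\to b\cdot\pi$ locally uniformly. Since $|e^j+a_jb|=1+o(a_j)$, the unit vector $e_{-1}$ in the direction of $e^j+a_jb$ satisfies $|v_j-\ell_{e_{-1}}|=o(a_j)$ in $B_{1/2}$. This is a contradiction.
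\end{proof}

\subsection{Geometrical estimates}

Fix $e$ and an integer $M\geq2$. We write points as $w+te$, with $w\in\W$. Let $\Po$ be the space of polynomials in $w$ of Euclidean degree at most $M$, regarded as functions on $\G$ independent of $t$. We denote by $|\phi|$ the sum of the absolute values of the coefficients of $\phi\in\Po$, in coordinates adapted to the layers.

Fix $\chi\in C_c^\infty(B_3)$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_2$. For small $\phi\in\Po$ and $w\in\overline{D_1}$, put $p_\phi(w)=w-\phi(w)e$ and
\[
\Res_{E,\phi}(w)=\PV\int_\G\big[\chi\sign(\ell+\phi)+(1-\chi)u_E\big]K(p_\phi(w),\cdot).
\]
This is the error made in the Euler--Lagrange equation when $E$ is replaced by $\{\ell+\phi>0\}$ near the origin. We also set
\[
\Tail(E)=\int_\G|u_E-\sign\ell|\,(1+\|q\|)^{-Q-2s}\di q.
\]

\begin{lemma}\label{lemma5}
Let $\phi_j\to0$ and $P_j\to P$ in $\Po$, and let $a_j\downarrow0$ and $\Tail(E_j)\to0$. Then, for every $k$,
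\[
\frac{\Res_{E_j,\phi_j+a_jP_j}-\Res_{E_j,\phi_j}}{2a_j}\to\Li(\chi P)\quad\text{in }C^k(D_1).
\]
\end{lemma}

\begin{proof}
Write $\Res_{E,\phi}(w)=\mathcal N(w,\phi)+\mathcal T_E(p_\phi(w))$, where $\mathcal N$ is the value for $E=\{\ell>0\}$. Each derivative of
\[
\mathcal T_E(p)=\int(1-\chi)(u_E-\sign\ell)K(p,\cdot)
\]
is bounded in $B_{3/2}$ by $C\Tail(E)$. So it suffices to show that $\mathcal N$ is smooth and that $\partial_\phi\mathcal N(\cdot,0)[P]=2\Li(\chi P)$.

Split $K=K_0+K_\infty$ by a smooth even cut-off, with $K_0$ supported in $B_{1/4}$. Put $p=p_\phi(w)$. The contribution of the smooth kernel $K_\infty$ is smooth. To differentiate it, subtract $\sign(\ell-\ell(p))$ from the bracket, which does not change the integral. The derivative is $2\int_\W(\chi P-P(w))K_\infty(w,\cdot)\di\sigma$.

For $z=y+te$ we have $(\ell+\phi)(pz)=t+\phi(pz)-\phi(p)$. By the implicit function theorem, for $z\in B_1$ this has the sign of $t-T(y)$, where $T$ is smooth in $(y,w,\phi)$ and $T(0)=0$. Symmetrizing under $z\mapsto-z$, we see that the contribution of $K_0$ is
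\[
-\int_\W\big(T(y)+T(-y)\big)\int_0^1K_0\big(y+[\tau T(y)-(1-\tau)T(-y)]e\big)\di\tau\di\sigma(y).
\]
We have $T(y)=O(\|y\|)$ and $T(y)+T(-y)=O(\|y\|^2)$, and the same holds for all their derivatives in $(w,\phi)$. Also, $|\partial_t^iK_0(y+te)|\leq C\|y\|^{-Q-2s-i}$. Hence every $(w,\phi)$-derivative of the integrand is $O(\|y\|^{2-Q-2s})$, which is locally integrable on $\W$. This proves smoothness. Finally, at $\phi=0$ we have $\partial_\phi T(y)[P]=P(w)-P(wy)$, which gives the remaining part of $2\Li(\chi P)(w)$.
\end{proof}

Fix $k\geq M$ so large that Lemma~\ref{lemma3} holds for $N=M+1$ with $\omega\in C^{k-1}$. We say that $E$ is \emph{$a$-close to $\phi$} if
\[
u_E=\sign(\ell+\phi)\ \text{ in }B_3\cap\{|\ell+\phi|>a\},\qquad\|\Res_{E,\phi}\|_{C^k(D_1)}\leq a.
\]

\begin{lemma}\label{lemma6}
There are $\theta\in(0,1/10)$, $\eta>0$ and $C_0$ such that the following holds. Let $E$ be minimal in $B_3$ and $a$-close to $\phi$, with $a>0$ and $a+|\phi|+\Tail(E)\leq\eta$. Then there is $P\in\Po$ with $|P|\leq C_0$ such that
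\[
\widetilde E=\delta_{1/\theta}E\quad\text{is $\theta^{M-1}a$-close to}\quad\widetilde\phi=\theta^{-1}(\phi+aP)\circ\delta_\theta .
\]
\end{lemma}

\begin{proof}
The constants $C_0$ and $C$ below do not depend on $\theta$ or on the sets considered, and $\theta$ is chosen small in terms of them. Take counterexamples $E_j,\phi_j,a_j$ with $\eta\to0$. Along a subsequence, $\Res_{E_j,\phi_j}/(2a_j)\to-\omega$ in $C^{k-1}(D_1)$, and
\[
(2a_j)^{-1}\big(u_{E_j}-\sign(\ell+\phi_j)\big)\di q\rightharpoonup h\sigma\quad\text{in }B_3.
\]
On $\partial E_j\cap B_3$ put $h_j=-(\ell+\phi_j)/a_j\in[-1,1]$. Let $\lh$ and $\uh$ be the lower and upper relaxed limits of $h_j$ on $D_3$. Following the lines parallel to $e$, we see that a local bound $h_j\geq\psi$ implies the local inclusion $\{\ell+\phi_j+a_j\psi>0\}\subset E_j$, and similarly for upper bounds. Hence $\lh\leq h\leq\uh$ a.e.

Let $\psi\in\Po$, and suppose that $\lh-\psi$ has the strict local minimum $0$ at $p\in D_1$. Along a subsequence, $h_j-\psi$ has its minimum in a fixed small ball at points $p_j\to p$, with values $t_j\to0$. Put $\phi_j'=\phi_j+a_j(\psi+t_j)$, so that $p_j=p_{\phi_j'}(w_j)$ with $w_j\to p$. Lemma~\ref{lemma2} gives
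\[
\Res_{E_j,\phi_j'}(w_j)+\int_\G\chi\big(u_{E_j}-\sign(\ell+\phi_j')\big)K(p_j,\cdot)\leq0.
\]
The integrand is non-negative near $p$. We discard $B_r(p)$, divide by $2a_j$ and use Lemma~\ref{lemma5}:
\[
\Li(\chi\psi)(p)+\int_{\W\setminus B_r(p)}\chi(h-\psi)K(p,\cdot)\di\sigma\leq\omega(p).
\]
As $r\to0$, this becomes \eqref{2-9} for $\chi h$. Upper contact points are treated in the same way.

By Lemma~\ref{lemma3}, we have $\lh=\uh=h$ and $\Li(\chi h)=\omega$ in $D_1$, and $\|h\|_{C^{M+1}(D_{1/2})}\leq C$. Let $P$ be the Taylor polynomial of $h$ of degree $M$ at $0$. Then $|P|\leq C_0$, and $\widetilde h=\theta^{-1}(h-P)\circ\delta_\theta$ satisfies
\begin{equation}\label{3-8}
\|\widetilde h\|_{C^2(D_4)}\leq C\theta^M,\qquad|\widetilde h(y)|\leq C\theta^M\|y\|^{M+1}\ \text{ in }D_{3/\theta}.
\end{equation}
Since $h_j-h\to0$ uniformly on $\partial E_j\cap B_{4\theta}$, the first condition of closeness holds for $\widetilde E_j$ and $\widetilde\phi_j$, with $C\theta^Ma_j$ in place of $a$.

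For the second condition put $\chi^\theta=\chi\circ\delta_\theta$. By scaling,
\[
\Res_{\widetilde E_j,\widetilde\phi_j}(w)=\theta^{2s}\Res_{E_j,\phi_j+a_jP}(\delta_\theta w)+\int_\G(\chi^\theta-\chi)\big(u_{\widetilde E_j}-\sign(\ell+\widetilde\phi_j)\big)K(p_{\widetilde\phi_j}(w),\cdot).
\]
Divide by $2a_j$. By Lemma~\ref{lemma5}, the first term converges uniformly in $D_1$ to $-\Li(\chi^\theta\widetilde h)$, and its derivatives of order $k$ are at most $C\theta^k$. The second term converges in $C^k(D_1)$ to $\Li((\chi^\theta-\chi)\widetilde h)$. By homogeneity,
\[
|D_w^kK(w,y)|\leq C\|y\|^{-Q-2s-k}\qquad\text{for }\|w\|\leq1,\ \|y\|\geq2.
\]
Since $k\geq M$, \eqref{3-8} shows that the derivatives of order $k$ of this limit are at most $C\theta^M$.

The sum of the two terms tends uniformly to $-\Li(\chi\widetilde h)$, which is $O(\theta^M)$ by \eqref{3-8}. By interpolation, $\|\Res_{\widetilde E_j,\widetilde\phi_j}\|_{C^k(D_1)}\leq C\theta^Ma_j$ for large $j$. If $C\theta\leq1$, we have reached a contradiction.
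\end{proof}

\begin{theorem}\label{thm5}
There are $\eta_1>0$ and $C$, depending only on $\G$ and $s$, such that the following holds. Let $E$ be minimal in $B_1$, and suppose that, for some unit vector $e$,
\begin{equation}\label{3-9}
u_E=\sign\ell_e\quad\text{in }B_1\cap\{|\ell_e|>\eta_1\}.
\end{equation}
Then all points of $\partial E\cap B_{1/2}$ are regular. Moreover, for $t\leq1$, the Euclidean $t$-neighborhood of $\partial E\cap B_{1/2}$ has measure at most $Ct$.
\end{theorem}

\begin{proof}
Fix $e$ and $N\geq1$, and take $M=\kappa(N+1)+1$. Let $E_0$ be minimal in $B_3$ and $a_0$-close to $\phi_0=0$, with $0\in\partial E_0$ and $\Tail(E_0)\leq a_0$.

We claim that, for small $a_0$, Lemma~\ref{lemma6} can be iterated indefinitely. Then $E_i=\delta_{\theta^{-i}}E_0$ is $a_i$-close to some $\phi_i$, with $a_i=\theta^{i(M-1)}a_0$. Indeed, the map $\phi\mapsto\theta^{-1}\phi\circ\delta_\theta$ does not increase the non-constant coefficients, and $|\phi_i(0)|\leq a_i$ because $0\in\partial E_i$. Hence $|\phi_i|\leq Ca_0$ and $\int_{B_3}|u_{E_i}-\sign\ell|\leq Ca_0$. Summing over the previous scales gives $\Tail(E_i)\leq Ca_0$, and the claim follows.

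The polynomials $\varphi_i=\theta^i\phi_i\circ\delta_{\theta^{-i}}$ satisfy
\[
|\ell+\varphi_i|\leq a_0\theta^{iM}\ \text{ on }\partial E_0\cap B_{3\theta^i},\qquad\varphi_{i+1}-\varphi_i=a_0\theta^{iM}P_i\circ\delta_{\theta^{-i}}.
\]
Their terms of homogeneous degree less than $M$ converge to a polynomial $\varphi$, with $|\varphi|\leq Ca_0$ and $|\varphi-\varphi_i|\leq C(1+i)a_0\theta^{iM}$ in $B_{3\theta^i}$. By \eqref{2-1},
\begin{equation}\label{3-10}
|\ell(z)+\varphi(z)|\leq Ca_0\|z\|^{M-1}\leq Ca_0|z|^{N+1}\qquad\text{for }z\in\partial E_0\cap B_3.
\end{equation}

Now let $E$ satisfy \eqref{3-9}, let $p_0\in\partial E\cap B_{1/2}$, and put $E'=\delta_{1/r}(p_0^{-1}E)$. Choose first $r$ and then $\eta_1$ small. Since $\|\Res_{E_0,0}\|_{C^k(D_1)}\leq C\Tail(E_0)$, the above applies to $E_0=p^{-1}E'$ for every $p\in\partial E'\cap B_1$.

By \eqref{3-10}, $|\ell(p)-\ell(q)|\leq Ca_0|p-q|$ for $p,q\in\partial E'\cap B_1$. So, near the origin, $\partial E'$ is the Euclidean graph of a function on $D_{1/2}$ with small Lipschitz constant. Again by \eqref{3-10}, at each of its points this graph agrees, up to an error of order $N+1$, with a smooth graph whose derivatives are uniformly bounded. By the converse of Taylor's theorem it is of class $C^N$. It is non-characteristic because its slope is small.

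Take $N=1$. By compactness of the unit sphere, finitely many directions $e$ suffice, so the constants are uniform. A covering argument gives the bound on the neighborhoods. Finally, the blow-up of $E$ at a non-characteristic $C^1$ point is a vertical half-space. So the argument applies there, at a smaller scale, with every $N$. Thus $\partial E\cap B_{1/2}$ is $C^\infty$.
\end{proof}

\section{Applications to entire solutions and minimal sets}

\subsection{Proof of Theorem~\ref{thm1}}

By Lemma~\ref{lemma4} and compactness of the unit sphere, there is $\eta>0$ with the following property. If $u$ solves \eqref{3-1} with $\ep\leq\eta$, and $\pm u\geq\lambda$ in $B_{1/\eta}\cap\{\pm\ell_e\geq\eta\}$, then $|v-\ell_e|\leq2^{-k_0(1+s)}$ in $B_1$. Take $\eta_0=\eta^2/4$.

Let $u$ satisfy \eqref{1-2}, and put $v=g^{-1}\circ u$. After a left translation, $u(0)=0$, and for large $j$ condition \eqref{1-2} holds in $B_{R_j/2}$ with $2\eta_0$ in place of $\eta_0$. With $R=\eta R_j/2$ we obtain
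\[
|v-\ell_{e_j}|\leq2^{-k_0(1+s)}R\quad\text{in }B_R.
\]
So Theorem~\ref{thm4} applies to $u\circ\delta_r$ with $r=2^{-k_0}R$ and $k=k_0$. We iterate it. For every $r=2^{-k}R\geq1/\ep_0$, $k\geq0$, we find a unit vector $e$ such that
\[
|v-\ell_e|\leq r\,(r/R)^s\quad\text{in }B_r.
\]
Let $j\to\infty$, keeping $r$ between $r_0$ and $2r_0$, where $r_0\geq1/\ep_0$ is arbitrary. Then $v=\ell_e$ in $B_{r_0}$ for some unit vector $e$. Hence $u=g(\ell_e)$ in $\G$.\qed

\subsection{Proof of Theorem~\ref{thm2}}

We call a ball $B_r(p)$, $p\in\partial E$, \emph{flat} if $\delta_{1/r}(p^{-1}E)$ satisfies \eqref{3-9} for some $e$. We define
\[
S_r(E)=\{p\in\partial E:\ \text{no ball $B_{r'}(p)$ with $r\leq r'\leq1$ is flat}\}.
\]
By Theorem~\ref{thm5}, $\Sing E\subset S_r(E)$. Small balls at a regular point are flat with room to spare. So Lemma~\ref{lemma1} gives, for convergent sequences of minimal sets,
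\begin{equation}\label{4-1}
E_j\to E,\quad r_j\to0,\quad S_{r_j}(E_j)\ni p_j\to p\quad\Longrightarrow\quad p\in\Sing E.
\end{equation}

We call $c\in[0,2)$ \emph{admissible} for $\G$ if $\Ha^{Q-c}(\Sing E)=0$ for every entire minimal set $E$. By the density estimate, $c=0$ is admissible. Our aim is to show that every $c\in[0,2)$ is.

\begin{lemma}\label{lemma7}
Let $c$ be admissible. There are $L\geq5$ and $C$ such that, if $E$ is minimal in $B_L$ and $0<r\leq1$, then $S_r(E)\cap\overline{B_1}$ is covered by $Cr^{c-Q}$ balls of radius $r$.
\end{lemma}

\begin{proof}
There are $L\geq5$ and $r_0>0$ such that, for every $E$ minimal in $B_L$, the set $S_{r_0}(E)\cap\overline{B_1}$ is covered by balls with centers in $\overline{B_1}$ and radii $r_i\in[r_0,1/2]$ satisfying $\sum r_i^{Q-c}\leq1$. Otherwise, counterexamples with $L\to\infty$ and $r_0\to0$ would subconverge to an entire minimal set. Its singular points in $\overline{B_1}$ have a finite open cover with $r_i\leq1/2$ and $\sum r_i^{Q-c}\leq1$, and this contradicts \eqref{4-1}.

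To cover $S_r(E)$, apply this statement, rescaled, in each ball of radius at least $r/r_0$, and repeat. The process ends with a cover whose radii lie in $[r,r/r_0)$ and still satisfy $\sum r_i^{Q-c}\leq1$.
\end{proof}

We record a consequence. Let $E$ and $c$ be as in the lemma, and let $20\rho\leq r\leq1$. Suppose that a set $A\subset N_\rho(\partial E)$ satisfies
\[
|A\cap B_{r'/4}(p)|\leq C(r')^Q(\rho/r')^\gamma
\]
for every flat ball $B_{r'}(p)$ with $p\in B_1$ and $20\rho\leq r'\leq1$. Then
\begin{equation}\label{4-2}
|N_\rho(S_r)\cap B_{1/2}|\leq Cr^c,\qquad|(A\cap B_{1/2})\setminus N_\rho(S_r)|\leq C\sum_{r\leq2^{-i}\leq1}2^{-ic}(2^i\rho)^\gamma .
\end{equation}
The first bound is immediate. For the second, assign to each $p\in(\partial E\cap B_1)\setminus S_r$ a flat radius $r'\in[r,1]$ which is at least half the supremum of such radii. The points with $r'\in(2^{-i-1},2^{-i}]$ belong to $S_{2^{2-i}}$ if $i\geq2$. So a maximal $2^{-i}/20$-separated family of them has at most $C2^{i(Q-c)}$ elements. The corresponding balls $B_{r'/4}(p)$, for all $i$, cover the set in question.

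The next lemma is the main point. A central translation that moves points by $\rho$ changes $E$ on a set much smaller than the bound $\rho^c$ for the neighborhood of the singular set.

\begin{lemma}\label{lemma8}
Let $\kappa\geq2$, let $Z\in V_\kappa$ with $\|Z\|=1$, and let $c$ be admissible. Put
\[
b=c+\frac s8\,(2-c)\in(c,2).
\]
For an entire minimal set $E$, let $A_t=E\,\triangle\,(E-tZ)$. Then $|A_t\cap B_{1/8}|\leq Ct^{b/\kappa}$ for $0<t\leq1$.
\end{lemma}

\begin{proof}
Since $Z$ is central, $q+tZ=q\,(tZ)=(tZ)\,q$. Therefore $E'=E-tZ$ is minimal, and $d(q,q+tZ)=\rho:=t^{1/\kappa}$. We may assume that $t$ is small. Each point of $A_t$ lies within Euclidean distance $Ct$ of $\partial E$, along the direction $Z$. So, by Theorem~\ref{thm5} and scaling, \eqref{4-2} applies to $A_t$ with $\gamma=\kappa$. Since $c<\kappa$, we obtain
\begin{equation}\label{4-3}
|(A_t\cap B_{1/2})\setminus N_\rho(S_r)|\leq C\rho^\kappa r^{c-\kappa},\qquad|A_t\cap B_{1/2}|\leq C\rho^c .
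\end{equation}
The second bound corresponds to the choice $r=20\rho$.

\emph{Step 1: the two parts of $A_t$ interact weakly.} Put $A^+=E'\setminus E$, $A^-=E\setminus E'$ and $A=A^-\cap B_\tau$. We use \eqref{2-7} for $E$ and for the complement of $E'$:
\[
I(A,E^c)\leq I(A,E\setminus A),\qquad I(A,E')\leq I(A,(E')^c\setminus A).
\]
In the sum, the interactions with $E\cap E'$ and with $(E\cup E')^c$ cancel. What remains is
\[
I(A,A^+)\leq I(A,A^-\setminus B_\tau)\leq C\int_A(\tau-\|q\|)^{-2s}\di q .
\]
Averaging over $\tau\in(1/4,1/2)$, and using $2s<1$ and \eqref{4-3}, we get
\begin{equation}\label{4-4}
I(A^-\cap B_{1/4},A^+)\leq C\rho^c .
\end{equation}

\emph{Step 2: the set rarely folds in the direction $Z$.} Let
\[
\Gamma_t=\{q:\ u_E(q)=u_E(q+2tZ)\neq u_E(q+tZ)\}.
\]
If $q\in\Gamma_t$, then one of the points $q$ and $q+tZ$ lies in $A^+$ and the other in $A^-$. Hence $|\Gamma_t\cap B_\rho(p)|\leq2|A^\pm\cap B_{2\rho}(p)|$ for both signs and every $p$. It follows that
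\[
|\Gamma_t\cap B_\rho(p)|^2\leq C\rho^{Q+2s}\,I\big(A^-\cap B_{2\rho}(p),A^+\big).
\]
By Lemma~\ref{lemma7}, the set $N_\rho(S_r)\cap B_{1/6}$ is covered by $Cr^c\rho^{-Q}$ balls of radius $\rho$ whose doubles have bounded overlap. The Cauchy--Schwarz inequality and \eqref{4-4} bound the measure of $\Gamma_t$ in this set by $Cr^{c/2}\rho^{s+c/2}$. Outside it we use $\Gamma_t\subset A_t$ and \eqref{4-3}. With $r=\rho^{1-s/2}$ we find
\begin{equation}\label{4-5}
|\Gamma_t\cap B_{1/6}|\leq C\rho^{c+s-sc/4}+C\rho^{c+s(\kappa-c)/2}\leq C\rho^b .
\end{equation}

\emph{Step 3.} For every $q$,
\[
\mathbf 1_{A_t}(q)+\mathbf 1_{A_t}(q+tZ)=\mathbf 1_{A_{2t}}(q)+2\cdot\mathbf 1_{\Gamma_t}(q).
\]
Take $0\leq\zeta\in C_c^\infty(B_{1/6})$ equal to one in $B_{1/8}$, and put $J(t)=\int_{A_t}\zeta$. By this identity and \eqref{4-5},
\[
2J(t)\leq J(2t)+Ct^{b/\kappa}+Ct .
\]
Since $b/\kappa<1$, iteration gives $J(t)\leq Ct^{b/\kappa}$.
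\end{proof}

\begin{lemma}\label{lemma9}
Let $Z$ be as above, and let $\Pi:\G\to\G'=\G/\R Z$ be the quotient map. If $E=\Pi^{-1}(E')$ is an entire minimal set in $\G$, then $E'$ is an entire minimal set in the Carnot group $\G'$. Moreover, $\Sing E\subset\Pi^{-1}(\Sing E')$.
\end{lemma}

\begin{proof}
Use linear coordinates $\G=\G'\times\R$, and denote by $I'$ the interaction in $\G'$. Its kernel is the integral of $K$ over the fibers. For a bounded set $A'\subset E'$ put $A=A'\times(0,T)$. Then \eqref{2-7} reads
\[
T\,I'(A',(E')^c)\leq T\,I'(A',E'\setminus A')+I\big(A,(A'\times\R)\setminus A\big),
\]
and the left hand side is finite. Two points of $A'\times\R$ whose last coordinates differ by $\tau$ are at distance at least $c_{A'}\min\{\tau,\tau^{1/\kappa}\}$. So the last term is $O(T^{1-2s/\kappa})$. Dividing by $T\to\infty$ gives \eqref{2-7} for $E'$, and the same argument applies to its complement. For the last assertion, note that $\nG(F\circ\Pi)=(\nabla_{\G'}F)\circ\Pi$.
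\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We show by induction on the topological dimension of $\G$ that every $c\in[0,2)$ is admissible. If $\kappa=1$, then $\G=\R^m$. There, by \cite{CRS}, minimal boundaries are $C^{1,\alpha}$ outside a closed set of Hausdorff dimension at most $m-2$. By Theorem~\ref{thm5}, the $C^1$ points are regular.

Let $\kappa\geq2$, let $c$ be admissible, and let $b$ and $Z$ be as in Lemma~\ref{lemma8}. We claim that every $c'\in(c,b)$ is admissible. Since $2-b=(1-s/8)(2-c)$, this suffices. Suppose, on the contrary, that $\Ha^{Q-c'}(\Sing E)>0$ for an entire minimal set $E$.

For positive rationals $\tau,R,\eta$ and $\rho=2^{-i}$, consider the points $p$ such that
\begin{equation}\label{4-6}
|A_{\tau\rho^\kappa}\cap B_{R\rho}(p)|\geq\eta\rho^Q .
\end{equation}
Lemma~\ref{lemma8} applies to all left translates of $E$. So, in any bounded region, these points are covered by $C\rho^{b-Q}$ balls of radius $C\rho$. Since $\sum_i2^{-i(b-c')}<\infty$, the points that satisfy \eqref{4-6} for infinitely many $i$ form an $\Ha^{Q-c'}$-null set. Thus, for $\Ha^{Q-c'}$-a.e.\ $p$, every limit of the sets $\delta_{2^i}(p^{-1}E)$ is invariant under $\R Z$.

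On the other hand, by \cite[2.10.19]{Fe}, at $\Ha^{Q-c'}$-a.e.\ point $p\in\Sing E$ the Hausdorff content satisfies
\[
\limsup_{i\to\infty}2^{i(Q-c')}\,\Ha^{Q-c'}_\infty\big(\Sing E\cap B_{2^{-i}}(p)\big)>0 .
\]
Blow up at a point with both properties. By \eqref{4-1}, any open cover of the singular points of the limit in $\overline{B_1}$ eventually covers those of the rescaled sets. We therefore obtain an entire minimal set $E_\infty=\Pi^{-1}(E')$ with
\[
\Ha^{Q-c'}(\Sing E_\infty)>0 .
\]
Fix $c''\in(c',2)$. By Lemma~\ref{lemma9}, the induction hypothesis and Lemma~\ref{lemma7} in $\G'$, the $\rho$-neighborhood of $\Sing E'$ has locally measure $O(\rho^{c''})$. Since $\Pi$ is linear, and Lipschitz for the group distances, the same holds for $\Sing E_\infty$. So $\Sing E_\infty$ has dimension at most $Q-c''<Q-c'$. This contradiction completes the induction.

Now let $E$ be minimal in a ball. By scaling and covering, we may assume that the ball is $B_L$ and that $\rho$ is small. The first bound in \eqref{1-3} follows from Lemma~\ref{lemma7}, and it implies the bound on the dimension.

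For the second bound, apply \eqref{4-2} to $A=N_\rho(\partial E)$ with $\gamma=1$, $c=3/2$ and $r=20\rho$. This is allowed by \eqref{2-1} and Theorem~\ref{thm5}, and it gives $|N_\rho(\partial E)\cap B_{1/2}|\leq C\rho$. Consequently the difference quotients of $\mathbf 1_E$ along the fields $X_i$ are bounded in $L^1(B_{1/2})$, which is the perimeter bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}

We need a density estimate for minimizers. The barrier is adapted from \cite{SaVa}.

\begin{lemma}\label{lemma10}
For each $t<1$ there are $t'\in(t,1)$ and $c>0$ such that every minimizer with $u(p)\leq t$ satisfies $|\{u<t'\}\cap B_R(p)|\geq cR^Q$ for all $R\geq1$.
\end{lemma}

\begin{proof}
Take $p=0$. Choose $t'\in(t,1)$ such that $f(\tau)\geq c_1(1-\tau)$ on $[t',1]$ for some $c_1>0$, and put $V(R)=|\{u<t'\}\cap B_R|$. The function $u=(1+(-\Delta_\G)^s)^{-1}(u+f(u))$ is the convolution of a bounded function with an integrable kernel. So it has a universal modulus of continuity, and $V(1)\geq c$.

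Let $\varrho=(R-\|q\|)_+$ and $\nu=\min\{2,\Lambda\varrho^{-2s}\}$. Put $\psi=1-\nu$ and $y=(\psi-u)_+$, so that $y=0$ outside $B_R$. For $q\in B_R$, the Lipschitz constant of $\nu$ in $B_{\varrho(q)/2}(q)$ is at most $C/\varrho(q)$. Hence $(-\Delta_\G)^s\psi\leq C\varrho^{-2s}$ in $B_R$, with $C$ independent of $\Lambda$. Comparing $u$ with $u+y$, we get
\[
\frac14\iint|y(q)-y(q')|^2K(q,q')\leq\int_{\{y>0\}}\big[Cy\varrho^{-2s}+W(\psi)-W(u)\big].
\]
Where $y>0$ we have $\varrho^{-2s}=\nu/\Lambda$. If also $u\geq t'$, then $W(u)-W(\psi)\geq c_1\nu y$, so the bracket is non-positive once $\Lambda$ is fixed large. If instead $u<t'$, the bracket is at most $C\varrho^{-2s}$.

For a suitable constant $R_0$, we have $y\geq(1-t')/2$ in $\{u<t'\}\cap B_{R-R_0}$. The fractional Sobolev inequality \cite{Fo} now gives
\[
V(R-R_0)^{1-2s/Q}\leq C\int_{\{u<t'\}\cap B_R}(R-\|q\|)^{-2s}\di q.
\]
Integrate over $R\in(3\rho/2,2\rho)$, where $\rho\geq2R_0$. This yields \eqref{2-8} for $\mu(\rho)=\rho^{-Q}V(\rho)$. Iterating towards large radii, starting from $V(1)\geq c$, we obtain the claim.
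\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The function $u_j=u\circ\delta_{R_j}$ minimizes the energy with potential $R_j^{2s}W$. Replacing it by $1$ in a ball $B$ shows that its energy in $B$ is at most $2I(B,B^c)$. So a subsequence converges in $L^1_{\rm loc}$ to some $u_E$. As in Lemma~\ref{lemma1}, competitors for $E$ in $B$ can be extended by $u_j$ outside $B$, and therefore $E$ is minimal.

By Lemma~\ref{lemma10} and its analogue at the well $-1$, the convergence $u_j\to u_E$ is locally uniform outside $\partial E$. In particular $0\in\partial E$, because $u_j(0)=u(0)\in(-1,1)$. In each ball centered on $\partial E$, the function $u_j$ eventually takes values near both $1$ and $-1$. This proves the convergence of the level sets. The regularity of $\partial E$ is Theorem~\ref{thm2}.

Clearly (a) implies (b). If (b) holds, then $\partial E\subset\{\ell_e\leq0\}$ for some $e$. Replacing $E$ by $E^c$ if necessary, we have $\{\ell_e>0\}\subset E$. Lemma~\ref{lemma2} at the origin gives
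\[
\int_\G(u_E-\sign\ell_e)(z)\,K(z)\di z\leq0 .
\]
The integrand is non-negative, so $E=\{\ell_e>0\}$ and (c) holds. Finally, (c) and the locally uniform convergence give \eqref{1-2} for large $j$. Theorem~\ref{thm1} then yields (a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaPe} G.~Barles and B.~Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem{BFV} B.~Barrios, A.~Figalli, and E.~Valdinoci, \emph{Bootstrap regularity for integro-differential operators and its application to nonlocal minimal surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 609--639.

\bibitem{BiLa02} I.~Birindelli and E.~Lanconelli, \emph{A note on one dimensional symmetry in Carnot groups}, Rend. Lincei Mat. Appl. \textbf{13} (2002), 17--22.

\bibitem{BiLa03} I.~Birindelli and E.~Lanconelli, \emph{A negative answer to a one-dimensional symmetry problem in the Heisenberg group}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 357--372.

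\bibitem{BiPr} I.~Birindelli and J.~Prajapat, \emph{One dimensional symmetry in the Heisenberg group}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{30} (2001), 269--284.

\bibitem{Ca} X.~Cabr\'e, \emph{Calibrations and null-Lagrangians for nonlocal perimeters and an application to the viscosity theory}, Ann. Mat. Pura Appl. \textbf{199} (2020), 1979--1995.

\bibitem{CaSi} X.~Cabr\'e and Y.~Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 911--941.

\bibitem{CRS} L.~Caffarelli, J.-M. Roquejoffre, and O.~Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CDPP} A.~Carbotti, S.~Don, D.~Pallara, and A.~Pinamonti, \emph{Local minimizers and Gamma-convergence for nonlocal perimeters in Carnot groups}, ESAIM Control Optim. Calc. Var. \textbf{27} (2021), S11.

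\bibitem{CFFFS} H.~Chan, X.~Fern\'andez-Real, A.~Figalli, E.~Florit-Simon, and J.~Serra, \emph{Stable solutions of the Allen--Cahn equation in dimension three are one-dimensional}, arXiv:2609.30194, 2026.

\bibitem{CSV} E.~Cinti, J.~Serra, and E.~Valdinoci, \emph{Quantitative flatness results and $BV$-estimates for stable nonlocal minimal surfaces}, J. Differential Geom. \textbf{112} (2019), 447--504.

\bibitem{DeGi} E.~De~Giorgi, \emph{Convergence problems for functionals and operators}, Proceedings of the International Meeting on Recent Methods in Nonlinear Analysis (Rome, 1978), Pitagora, Bologna, 1979, pp.~131--188.

\bibitem{DSTV} S.~Dipierro, J.~Serra, R.~Tsiamis, and E.~Valdinoci, \emph{Stable $s$-minimal hypersurfaces in dimensions seven and eight}, arXiv:2611.17249, 2026.

\bibitem{DSV} S.~Dipierro, J.~Serra, and E.~Valdinoci, \emph{Improvement of flatness for nonlocal phase transitions}, Amer. J. Math. \textbf{142} (2020), 1083--1160.

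\bibitem{Fe} H.~Federer, \emph{Geometric Measure Theory}, Springer, New York, 1969.

\bibitem{FeFr} F.~Ferrari and B.~Franchi, \emph{Harnack inequality for fractional sub-Laplacians in Carnot groups}, Math. Z. \textbf{279} (2015), 435--458.

\bibitem{FMPPS} F.~Ferrari, M.~Miranda Jr., D.~Pallara, A.~Pinamonti, and Y.~Sire, \emph{Fractional Laplacians, perimeters and heat semigroups in Carnot groups}, Discrete Contin. Dyn. Syst. Ser. S \textbf{11} (2018), 477--491.

\bibitem{FeVa} F.~Ferrari and E.~Valdinoci, \emph{A geometric inequality in the Heisenberg group and its applications to stable solutions of semilinear problems}, Math. Ann. \textbf{343} (2009), 351--370.

\bibitem{Fo} G.~B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem{GiVe} G.~Giovannardi and S.~Verzellesi, \emph{The Bernstein problem in higher dimensional Heisenberg groups}, arXiv:2610.13913, 2026.

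\bibitem{HeSi} W.~Hebisch and A.~Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. \textbf{96} (1990), 231--236.

\bibitem{LLW} Y.~Liu, T.~Luo, K.~Wang, J.~Wei, Y.~Wei, and K.~Wu, \emph{Stable De Giorgi conjecture of the Allen--Cahn equation in $\R^3$}, arXiv:2609.21680, 2026.

\bibitem{LoSi} L.~F. L\'opez and Y.~Sire, \emph{Rigidity results for non local phase transitions in the Heisenberg group $\h$}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2639--2656.

\bibitem{OAI} OpenAI, \emph{A positive resolution of De Giorgi's conjecture in dimension eight}, preprint, github.com/openai/math, 2026.

\bibitem{Ri} M.~Ritor\'e, \emph{Examples of area-minimizing surfaces in the sub-Riemannian Heisenberg group $\h^1$ with low regularity}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 179--192.

\bibitem{Sa} O.~Savin, \emph{Regularity of flat level sets in phase transitions}, Ann. of Math. (2) \textbf{169} (2009), 41--78.

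\bibitem{SaVa} O.~Savin and E.~Valdinoci, \emph{Density estimates for a variational model driven by the Gagliardo norm}, J. Math. Pures Appl. (9) \textbf{101} (2014), 1--26.

\bibitem{Wa} K.~Wang, \emph{A new proof of Savin's theorem on Allen--Cahn equations}, J. Eur. Math. Soc. \textbf{19} (2017), 2997--3051.

\end{thebibliography}
\end{document}
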